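# Posterior corrections for universally proper multiple imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple imputation is meant to let one imputer serve many analysts, but Rubin's combining rules can fail when the analysis is not congenial with the imputation model. We determine when a single set of imputations can be valid for every analysis in a nonparametric model. The data are missing at random in arbitrary patterns, and the complete-data density is $\alpha$-Hölder in its $d$ continuous coordinates. Starting from an ordinary posterior for this density, we correct each draw with a Bayesian bootstrap average of its influence function and impute from the result. If $\alpha>d/2$, these imputations are proper and efficient for every smooth estimating equation, with no model or smoothness condition for the missingness mechanism. The threshold is sharp for mixed continuous and categorical data: if $\alpha<d/2$, no imputation procedure is $\sqrt n$-consistent for all bounded analyses, and the best possible exponent is $\alpha/d$. We also show that imputing from a rate-optimal fit, such as an uncorrected posterior, fails for some analysis at every level of smoothness.

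## 1 Introduction

Multiple imputation is a standard way to share incomplete data (Rubin, 1987). An imputer fills in the missing values several times. An analyst then applies a complete-data method to each copy and pools the results with two formulas known as *Rubin's rules*. The attraction is the division of labour: the imputer works once and need not know which questions will be asked.

Whether this division is sound has been debated for over thirty years. The rules are justified in large samples if the imputations come from the posterior of a correct parametric model and the analyst uses maximum likelihood in the same model (Schenker and Welsh, 1988; Wang and Robins, 1998). Fay (1992) showed that they can fail for a subgroup mean, and Meng (1994) traced the failure to *uncongeniality* between the two parties. Even under a correct imputation model, the variance estimate can be inconsistent (Robins and Wang, 2000; Nielsen, 2003; Yang and Kim, 2016). The known remedies change the analyst's task. They call for extra information from the imputer (Robins and Wang, 2000), re-imputation of bootstrap samples (Bartlett and Hughes, 2020), or conservative intervals (Xie and Meng, 2017).

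The traditional advice is to make the imputation model as general as possible (Meng, 1994; Rubin, 1996). For categorical data one can use a saturated model, and the Bayesian bootstrap handles a variable that is missing within finitely many strata (Rubin and Schenker, 1986). For continuous data, the advice has led to imputation by trees and nonparametric mixtures, whose support is largely empirical (see Murray, 2018). The closest theory concerns kernel imputation of one block of variables given fully observed covariates, under smoothness conditions tied to the estimand (Aerts et al., 2002; Wang and Chen, 2009). For general missingness patterns, Chérief-Abdellatif and Näf (2026) obtained posterior contraction rates for the density, but such rates do not give valid intervals. To our knowledge, the basic question has remained open: without parametric assumptions, can an imputer make Rubin's rules correct whatever the analysis?

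We answer this question using the *one-step posterior* of Yiu, Fong, Holmes and Rousseau (2025). Their method adds, to each posterior draw of a functional, the average of its efficient influence function under an independent Bayesian bootstrap. This removes the regularization bias and gives the draws the right spread. An imputer does not know the functional, so we apply the correction to the entire distribution of the missing values. The Bayesian bootstrap then supplies the between-imputation variance that Rubin's rules require, in every direction at once.

Section 2 introduces the procedure and shows that it is proper for every analysis when $\alpha>d/2$. Section 3 deduces an efficient estimator for nonmonotone missing data that needs no model for the mechanism. Section 4 shows that the threshold cannot be lowered and that rate-optimal imputation models must fail. The proofs are in the appendices.

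## 2 Methodology

### 2.1 Set-up and background

Let $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_D$, where $d\ge1$ of the factors equal $[0,1]$ and the others are finite sets. Let $\lambda$ be the product of the uniform probability measures, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L_2(\lambda)$. A *pattern* is a subset $m$ of $[D]=\{1,\dots,D\}$, and $x_m$ denotes the coordinates in $m$. For a function $u$ on $\mathcal X$, we write $u_m$ for the function of $x_m$ obtained by integrating out the other coordinates against $\lambda$.

The complete datum $X$ has $\lambda$-density $p_0$. We observe $n$ independent copies of $O=(M,X_M)$, where $M$ is a random pattern, and take $n$ even for convenience. The law of $O$ is $P_0$, its empirical measure is $\mathbb P_n$, and $\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$.

For $\alpha>0$ and $K>1$, let $\mathcal P(\alpha,K)$ consist of the densities $p\ge1/K$ with the following property. For each value of the categorical coordinates, $p$ and its derivatives up to order $\lceil\alpha\rceil-1$ are bounded by $K$, and those of the highest order are Hölder with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $K$.

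**Assumption 1.**

- (a) (Missing at random) $\Pr(M=m\mid X=x)=\pi^m(x_m)$ for measurable functions $\pi^m$.
- (b) (Positivity) $\pi^{[D]}\ge\delta$ for some $\delta>0$.
- (c) (Smoothness) $p_0\in\mathcal P(\alpha,K)$.

Note that $\sum_m\pi^m=1$. Define
$$
Sf(O)=E[f(X)\mid O],\qquad Lf=\sum_m\pi^m\,\frac{(fp_0)_m}{p_{0,m}}.
$$
Since $P_0[Sf\,Sg]=E[f\,Lg]$, the *information operator* $L$ is self-adjoint on $L_2(p_0)$, with spectrum in $[\delta,1]$ and $L1=1$. If $Ef=0$, the efficient influence function of $p\mapsto\int fp\,d\lambda$ in the model of all positive $\alpha$-Hölder densities is $SL^{-1}f$, whether or not the mechanism is known (Robins et al., 1994; van der Vaart, 1998, Section 25.5). The efficiency bounds with complete and observed data are therefore
$$
\sigma^2_{\rm com}=E[f^2],\qquad \sigma^2_{\rm obs}=E[f\,L^{-1}f].
$$

**Definition 1.** An *analysis* consists of a compact convex set $\Theta\subset\mathbb R^s$, a vector $a\in\mathbb R^s$, and an estimating function $\psi:\mathcal X\times\Theta\to\mathbb R^s$. We require that:

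- $\psi$ is measurable in $x$, twice continuously differentiable in $\theta$, and bounded together with these derivatives;
- $\theta\mapsto E\psi(X,\theta)$ has a unique zero $\theta_0$, which is interior and has nonsingular Jacobian $\Psi$;
- the influence function $f=-a^\top\Psi^{-1}\psi(\cdot,\theta_0)$ satisfies $E[f^2]>0$.

The estimand is $\chi=a^\top\theta_0$.

No regularity in $x$ is required. The definition covers means of bounded functions, means over measurable subgroups of positive probability, correlations, and possibly misspecified linear and logistic regressions.

Let $\mathbb P^{(b)}$ be the empirical measure of the $b$-th completed dataset, for $b=1,\dots,B$. The analyst finds a minimizer $\hat\theta^{(b)}$ of $|\mathbb P^{(b)}\psi(\cdot,\theta)|$, and reports $\hat\chi^{(b)}=a^\top\hat\theta^{(b)}$ with its usual sandwich variance estimate $U^{(b)}$. Rubin's rules are
$$
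\bar\chi=\frac1B\sum_b\hat\chi^{(b)},\qquad 
T=\frac1B\sum_bU^{(b)}+\frac{1+1/B}{B-1}\sum_b(\hat\chi^{(b)}-\bar\chi)^2.
$$

**Definition 2.** An imputation procedure is *proper* for an analysis if, for every fixed $B$, each $nU^{(b)}$ tends to $\sigma^2_{\rm com}$ in probability and
$$
\big(\sqrt n(\hat\chi^{(b)}-\chi)\big)_{b\le B}\rightsquigarrow
\Big(\sigma_{\rm obs}\,\zeta_0+\sqrt{\sigma^2_{\rm obs}-\sigma^2_{\rm com}}\;\zeta_b\Big)_{b\le B},
\tag{1}
$$
where $\zeta_0,\dots,\zeta_B$ are independent standard normal variables.

This is the large-sample form of Rubin's notion, with efficiency included. It implies that $\sqrt n(\bar\chi-\chi)$ is asymptotically centred normal with variance $\sigma^2_{\rm obs}+(\sigma^2_{\rm obs}-\sigma^2_{\rm com})/B$. For $B\ge2$, the limit of $nT$ is independent of this normal variable and has mean equal to its variance. If $n\to\infty$ and then $B\to\infty$, the Wald interval based on $(\bar\chi,T)$ has nominal coverage and efficient length.

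**Example 1 (A missing outcome).** Let $X=(Z,Y)$, where $Z$ is always observed and $Y$ is observed with probability $\pi(Z)$. Then $SL^{-1}f$ is the augmented inverse-probability-weighted influence function, and
$$
\sigma^2_{\rm obs}-\sigma^2_{\rm com}=E\big[\{1/\pi(Z)-1\}\operatorname{var}(f\mid Z)\big].
$$
For nonmonotone patterns, $L^{-1}$ generally has no closed form.

### 2.2 The corrected imputation

Divide each continuous axis into $\kappa=\lfloor(n/\log^6n)^{1/d}\rfloor$ equal intervals. Together with the categories, these partition $\mathcal X$ into cells. Let $\mathcal V$ be the space of functions that, on each cell, are polynomials of degree at most $r=\lfloor d/2\rfloor$ in each continuous coordinate. Let $\Gamma$ be the orthogonal projection onto $\mathcal V$.

We split the sample into two halves, each of which is used to impute the other. Each half is divided further into:

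- a set $I_0$ of size $\lfloor n/\log n\rfloor$;
- $J=\lceil\log^3n\rceil$ sets $I_1,\dots,I_J$, each of size $n_1=\lfloor n/\log^4n\rfloor$;
- the remainder $I_*$, of size $N=n/2-o(n)$.

Given a prior $\Pi$ on densities, the *initial posterior* is
$$
\Pi(dp\mid I_0)\propto\prod_{i\in I_0}p_{M_i}(X_{i,M_i})\,\Pi(dp).
$$
We draw from it, project the draw by $\Gamma$, and call the result $p$. Independently, we draw the Bayesian bootstrap $\tilde P=\sum_{i\in I_*}W_i\delta_{O_i}$, where the weights are uniform Dirichlet (Rubin, 1981).

Define the score $\tilde\ell\in\mathcal V$ and the information estimates $\hat H_j:\mathcal V\to\mathcal V$ by requiring, for all $u,u'\in\mathcal V$,
$$
\langle\tilde\ell,u\rangle=\tilde P\Big[\frac{u_M}{p_M}\Big]-\int u\,d\lambda,
\qquad
\langle u,\hat H_ju'\rangle=\frac1{n_1}\sum_{i\in I_j}\frac{u_Mu'_M}{p_M^2}(O_i).
$$
With $\eta=1/\log n$, we estimate the inverse information by
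$$
R=\eta\sum_{j=0}^J(I-\eta\hat H_j)\cdots(I-\eta\hat H_1),
\tag{2}
$$
where the term $j=0$ is the identity. Thus $\tilde u=R\tilde\ell$ is the Bayesian bootstrap average of an estimated influence function for the density.

**Definition 3.** The *corrected imputation density* for pattern $m$ is
$$
q^m=\frac{p}{p_m}+\frac{\tilde u}{p_m}-\frac{p\,\tilde u_m}{p_m^2}.
\tag{3}
$$
If $p$ is not strictly positive, or some $q^m$ takes a negative value, we use $q^m=1$ for all $m$ instead.

Formula (3) is the one-step correction of the conditional density $p/p_m$. For each $x_m$, it integrates to one over the missing coordinates.

> **Algorithm 1: Corrected multiple imputation**
>
> For $b=1,\dots,B$, and for each half of the sample:
> 1. Draw $p$ from the initial posterior and project it onto $\mathcal V$.
> 2. Compute $R$ from (2).
> 3. Draw the Dirichlet weights and compute $\tilde u=R\tilde\ell$.
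> 4. For each unit $i$ in the *other* half, draw the missing coordinates independently from $q^{M_i}$, with $x_{M_i}$ fixed at its observed value.

The space $\mathcal V$ must be very large, because the analyst may look in any direction. Any nonlinear use of the correction would then risk a bias of order $\dim\mathcal V/n$, far above $n^{-1/2}$. Three features avoid this: (3) is linear in $\tilde u$, the factors in (2) are independent, and no unit is imputed from its own data.

Products of independent estimates are an established way to invert an operator almost without bias. They underlie higher-order influence functions (Robins et al., 2008; Mukherjee et al., 2017), the stochastic Newton method of Agarwal et al. (2017), and recent constructions of Bonhomme et al. (2026) and Chang and Kuchibhotla (2026). The use of two halves is ordinary cross-fitting.

### 2.3 Theory

**Assumption 2.** There are sequences $\rho_n,\varepsilon_n\to0$ such that, with initial posterior mass tending to one in probability,

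- (a) ($L_2$-contraction) $\|p-p_0\|_2\le\rho_n$;
- (b) (Uniform consistency) $\|p-p_0\|_\infty\le\varepsilon_n$.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold with $\alpha>d/2$ and $\rho_n=o(n^{-1/4})$. Then the corrected imputation is proper for every analysis.*

The same imputed datasets serve all analyses, and the correction does not depend on $\alpha$, $K$ or $\delta$. Assumption 2 asks only for a conventional contraction rate, and the next result shows that it costs no extra smoothness.

**Proposition 2.** *Suppose that Assumption 1 holds, that $\Pi$ is supported on $\mathcal P(\alpha,K)$, and that*
$$
\Pi(\|p-p_0\|_\infty\le\epsilon)\ge\exp(-C_0\epsilon^{-d/\alpha})
$$
*for all small $\epsilon$. Then Assumption 2 holds with $\rho_n$ a multiple of $(\log n/n)^{\alpha/(2\alpha+d)}$. There is a single prior that satisfies these conditions for every $p_0\in\mathcal P(\alpha,K)$.*

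This rate is $o(n^{-1/4})$ exactly when $\alpha>d/2$. Hence, for such $\alpha$, one procedure is proper for every analysis under every distribution satisfying Assumption 1.

To see where (1) comes from, put $\phi=L^{-1}f-f$. We show that the variation between imputations has two independent sources. Drawing the missing values contributes $E[f(f-Lf)]$, and the Bayesian bootstrap contributes $E[\phi L\phi]$. These satisfy
$$
E[f(f-Lf)]+E[\phi L\phi]=\sigma^2_{\rm obs}-\sigma^2_{\rm com}.
\tag{4}
$$
With equal weights in place of the Bayesian bootstrap, the bias would still be removed, but the second term would be lost. Rubin's intervals would then undercover whenever $\sigma^2_{\rm obs}>\sigma^2_{\rm com}$.

## 3 Efficient estimation under nonmonotone missingness

For nonmonotone patterns, even the estimation of a mean is difficult. The constraint $\sum_m\pi^m(x_m)=1$ makes the mechanism hard to model (Robins and Gill, 1997). Existing $\sqrt n$-consistent methods use a parametric model for the complete data or for the mechanism (Robins et al., 1994; Sun and Tchetgen Tchetgen, 2018), or rely on further structure such as missingness completely at random (Berrett, 2024).

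Let $Qf(O)=(fq^M)_M(X_M)$ be the expectation of $f$ under the imputation density.

**Corollary 3.** *Under the conditions of Theorem 1, run steps 1–3 of Algorithm 1 once, with equal weights $W_i=1/N$. For a bounded measurable $f$, set $\hat\chi=n^{-1}\sum_iQf(O_i)$, where $Q$ is built from the half not containing $i$. Then*
$$
\sqrt n(\hat\chi-Ef)=\mathbb G_n[SL^{-1}f]+o_P(1),
$$
*so $\hat\chi$ is asymptotically efficient.*

For a single missing outcome, efficiency under such weak conditions on the mechanism is known from Mukherjee et al. (2017). We are not aware of an earlier result for general patterns. It is also worth comparing with the missing-data theorem of Yiu et al. (2025), which treats one outcome mean and assumes that the propensity score is consistently estimated. Here the $\pi^m$ are arbitrary measurable functions subject to positivity, and they are never modelled.

## 4 The limits of multiple imputation

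Both limitations appear in the simplest case of Example 1. Let $Z\in[0,1]^d$, let $Y$ be binary with $\mu_0(Z)=\Pr(Y=1\mid Z)$, and suppose that $Y$ is missing with probability $1/2$, independently of $(Z,Y)$.

Consider a procedure that computes numbers $\hat\mu_i^{(b)}\in[0,1]$ from the observed data, possibly at random, and then imputes independent Bernoulli variables with these means. Every imputation procedure has this form, since $\hat\mu_i^{(b)}$ may be the imputed value itself. We allow $B$ to depend on $n$. Say that the procedure has *accuracy* $\gamma$ if, for every $p_0\in\mathcal P(\alpha,K)$,
$$
\frac1{nB}\sum_b\ \sum_{i:\,Y_i\text{ missing}}\big(\hat\mu^{(b)}_i-\mu_0(Z_i)\big)^2=O_P(n^{-2\gamma}).
$$
Every procedure has accuracy $0$.

**Theorem 4.** *Let $\alpha>0$, $0\le\gamma\le\alpha/(2\alpha+d)$ and $(1-2\gamma)\alpha/d<\beta<1/2$. For every procedure with accuracy $\gamma$, there are a fixed $p_0\in\mathcal P(\alpha,K)$ and a fixed bounded measurable $f$ such that*
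$$
\limsup_{n\to\infty}\ \Pr\Big(\Big|\frac1B\sum_b\mathbb P^{(b)}f-Ef\Big|>n^{-\beta}\Big)\ge\frac12.
$$

Taking $\gamma=0$ shows that, when $\alpha<d/2$, no procedure is $\sqrt n$-consistent for every analysis, so none is proper for every analysis. The obstruction is specific to imputation. In this example, the complete-case mean is $\sqrt n$-consistent for every bounded $f$ with no smoothness at all.

Taking $\gamma$ close to $\alpha/(2\alpha+d)$ gives a conclusion for every $\alpha$. Suppose that the fitted probabilities converge at the minimax rate up to logarithms, as the draws from an optimally contracting posterior do. Then some analysis inherits essentially that slow rate. The corrected imputation escapes because $\tilde u$ is deliberately noisy at fine scales. This conflict is related to the limits on the plug-in property found by Bickel and Ritov (2003). Our proof uses random bumps in the manner of Ritov and Bickel (1990).

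Below the threshold, the corrected imputation attains the best possible exponent.

**Theorem 5.** *Suppose that Assumption 1 holds with $\alpha\le d/2$, and use a prior as in Proposition 2. For fixed $B$ and every bounded measurable $f$,*
$$
\frac1B\sum_b\mathbb P^{(b)}f-Ef=O_P\big(n^{-\alpha/d}\log^3n\big).
$$

## 5 Discussion

The advice to impute from a very general model is correct in spirit, but generality alone does not suffice. A nonparametric fit tuned for accuracy is biased for some analysis. A posterior correction removes this bias for all analyses, down to the smoothness at which no imputation can do so, and leaves the analyst's formulas unchanged.

Some cases are not settled. At $\alpha=d/2$ we obtain the exponent but not properness. Theorem 4 uses a binary variable, so we do not claim that the threshold is sharp when every coordinate is continuous. The convergence in Theorem 1 holds for each fixed analysis rather than uniformly, and we have not treated unbounded sample spaces or estimating functions that are discontinuous in $\theta$. Finally, the subsample sizes were chosen to simplify the proofs, and we make no claim about finite-sample performance.

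## References

Aerts, M., Claeskens, G., Hens, N. and Molenberghs, G. (2002). Local multiple imputation. *Biometrika* 89.

Agarwal, N., Bullins, B. and Hazan, E. (2017). Second-order stochastic optimization for machine learning in linear time. *J. Mach. Learn. Res.* 18.

Bartlett, J. W. and Hughes, R. A. (2020). Bootstrap inference for multiple imputation under uncongeniality and misspecification. *Stat. Methods Med. Res.* 29.

Berrett, T. B. (2024). Efficient estimation with incomplete data via generalised ANOVA decompositions. Preprint.

Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* 31.

Bonhomme, S., Jochmans, K., Newey, W. K. and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

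Chérief-Abdellatif, B.-E. and Näf, J. (2026). Asymptotics of nonparametric estimation under general non-monotone MAR missingness: a Bayesian approach. Preprint.

Fay, R. E. (1992). When are inferences from multiple imputation valid? *Proc. Survey Research Methods Section, Amer. Statist. Assoc.*

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28.

Meng, X.-L. (1994). Multiple-imputation inferences with uncongenial sources of input. *Statist. Sci.* 9.

Mukherjee, R., Newey, W. K. and Robins, J. M. (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

Murray, J. S. (2018). Multiple imputation: a review of practical and theoretical findings. *Statist. Sci.* 33.

Nielsen, S. F. (2003). Proper and improper multiple imputation. *Int. Stat. Rev.* 71.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* 18.

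Robins, J. M. and Gill, R. D. (1997). Non-response models for the analysis of non-monotone ignorable missing data. *Stat. Med.* 16.

Robins, J. M., Li, L., Tchetgen, E. and van der Vaart, A. W. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89.

Robins, J. M. and Wang, N. (2000). Inference for imputation estimators. *Biometrika* 87.

Rubin, D. B. (1981). The Bayesian bootstrap. *Ann. Statist.* 9.

Rubin, D. B. (1987). *Multiple Imputation for Nonresponse in Surveys*. Wiley.

Rubin, D. B. (1996). Multiple imputation after 18+ years. *J. Amer. Statist. Assoc.* 91.

Rubin, D. B. and Schenker, N. (1986). Multiple imputation for interval estimation from simple random samples with ignorable nonresponse. *J. Amer. Statist. Assoc.* 81.

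Schenker, N. and Welsh, A. H. (1988). Asymptotic results for multiple imputation. *Ann. Statist.* 16.

Sun, B. and Tchetgen Tchetgen, E. J. (2018). On inverse probability weighting for nonmonotone missing at random data. *J. Amer. Statist. Assoc.* 113.

van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* 24.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wang, D. and Chen, S. X. (2009). Empirical likelihood for estimating equations with missing values. *Ann. Statist.* 37.

Wang, N. and Robins, J. M. (1998). Large-sample theory for parametric multiple imputation procedures. *Biometrika* 85.

Xie, X. and Meng, X.-L. (2017). Dissecting multiple imputation from a multi-phase inference perspective. *Statist. Sinica* 27.

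Yang, S. and Kim, J. K. (2016). A note on multiple imputation for method of moments estimation. *Biometrika* 103.

Yiu, A., Fong, E., Holmes, C. and Rousseau, J. (2025). Semiparametric posterior corrections. *J. R. Stat. Soc. B* 87. arXiv:2306.06059.

## A An expansion for the corrected imputation density

### A.1 Conventions

In this appendix, Assumptions 1 and 2 hold and we work within one half of the sample. The positive constants $c,C$ may change between lines and do not depend on $n$, which is taken to be large. If $\alpha>r+1$, we replace $\alpha$ by $r+1$, enlarging $K$ if necessary. This preserves the condition $\alpha>d/2$.

An *$m$-cell* is obtained by restricting each coordinate in $m$ to one interval or category and leaving the others free. There are $k_m\le C\kappa^d$ such cells, all of equal measure. The space $\mathcal V_m=\{u_m:u\in\mathcal V\}$ is a subspace of $\mathcal V$. Products of rescaled Legendre polynomials give it an orthonormal basis $\mathcal E_m$. Each $e\in\mathcal E_m$ is supported on one $m$-cell and bounded by $C\sqrt{k_m}$, and there are at most $C$ basis functions per cell. For $u\in\mathcal V$,
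$$
u_m=\sum_{e\in\mathcal E_m}\langle u,e\rangle e.
$$
It follows that $\|\Gamma u\|_\infty\le C\|u\|_\infty$ for all bounded $u$. Taylor's theorem then gives $\|p_0-\Gamma p_0\|_\infty\le C\kappa^{-\alpha}$.

We condition on $I_0$ and on a posterior draw satisfying the bounds in Assumption 2. The projected draw $p\in\mathcal V$ is then fixed, and $\Delta=p_0-p$ satisfies
$$
\|\Delta\|_2\le\rho_n+C\kappa^{-\alpha},\qquad \|\Delta\|_\infty\le C(\varepsilon_n+\kappa^{-\alpha}).
$$
In particular, $c\le p\le C$. All estimates below are uniform over such $p$, so their conclusions also hold unconditionally.

Put
$$
w^m=\frac{\pi^mp_{0,m}}{p_m^2},\qquad \mathcal Hu=\sum_mw^mu_m,\qquad H=\Gamma\mathcal H|_{\mathcal V},\qquad A=I-\eta H.
$$
We have $0\le w^m\le C$ and $w^{[D]}\ge c$. Since $\langle u,\mathcal Hu'\rangle=\sum_m\int w^mu_mu'_m\,d\lambda$, the operator $H$ is self-adjoint with spectrum in $[c,C]$, and $E\hat H_j=H$. Using $\sum_m\pi^m=1$, the mean of $\tilde\ell$ is
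$$
\ell=\Gamma\sum_m\pi^m\frac{\Delta_m}{p_m}
=\Gamma\mathcal H\Delta-\Gamma\sum_m\pi^m\frac{\Delta_m^2}{p_m^2}.
\tag{5}
$$
Thus $\|\ell\|_2\le C\|\Delta\|_2$ and $\|\ell\|_\infty\le C\|\Delta\|_\infty$.

### A.2 Stability in the supremum norm

The following lemma controls the information operator by passing to successively smaller sets of coordinates. Supremum-norm invertibility plays a similar role for bivariate censoring in van der Laan (1996).

**Lemma 6.** *There is a norm $\|\cdot\|_*$ on $\mathcal V$, with $c\|u\|_\infty\le\|u\|_*\le C\|u\|_\infty$, such that $A$ has operator norm at most $1-c\eta$ for both $\|\cdot\|_*$ and $\|\cdot\|_2$. Consequently, $\|H^{-1}u\|_\infty\le C\|u\|_\infty$ on $\mathcal V$.*

*Proof.* The $L_2$ bound follows from the spectrum of $H$. For $\tau\subset[D]$, let $N_\tau(u)$ be the largest root mean square of $u$ over a $\tau$-cell. Then $N_\tau(u)\le\|u\|_\infty$, and $\|u\|_\infty\le CN_{[D]}(u)$ on $\mathcal V$.

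Let $H_\tau u=\Gamma\sum_{m\supset\tau}w^mu_m$. This operator commutes with multiplication by the indicator of any $\tau$-cell. It is self-adjoint with spectrum in $[c,C]$, because the sum includes $m=[D]$. Hence
$$
N_\tau\big((I-\eta H_\tau)u\big)\le(1-c_1\eta)N_\tau(u)
$$
for a constant $c_1>0$.

Now let $m\not\supset\tau$. Since $\Gamma$ is an $L_2$-contraction on each $\tau$-cell, $N_\tau(\Gamma(w^mu_m))\le CN_\tau(u_m)$. The function $u_m$ does not depend on the coordinates in $\tau\setminus m$. Therefore $N_\tau(u_m)=N_{\tau\cap m}(u_m)$, which is at most $N_{\tau\cap m}(u)$ by Jensen's inequality. As $\tau\cap m\subsetneq\tau$, we obtain
$$
N_\tau(Au)\le(1-c_1\eta)N_\tau(u)+C_1\eta\sum_{\tau'\subsetneq\tau}N_{\tau'}(u).
$$
Define $\|u\|_*=\sum_\tau t^{|\tau|}N_\tau(u)$, where $t\in(0,1)$ satisfies $2^DC_1t\le c_1/2$. Summing the last display gives $\|Au\|_*\le(1-c_1\eta/2)\|u\|_*$. The final claim follows from $H^{-1}=\eta\sum_{j\ge0}A^j$. ∎

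### A.3 Concentration

Write $\hat A_j=I-\eta\hat H_j$. Telescoping the products in (2) gives
$$
R-H^{-1}=\eta\sum_{j=1}^JG_j(H-\hat H_j)\hat A_{j-1}\cdots\hat A_1-H^{-1}A^{J+1},
\qquad G_j=\eta\sum_{i=0}^{J-j}A^i.
\tag{6}
$$
By Lemma 6, the self-adjoint operators $G_j$ are bounded by $C$ in both $L_2$ and the supremum norm. The last term in (6) has norm at most $Ce^{-c\log^2n}$.

**Lemma 7.** *With probability tending to one, the following hold, where $\omega_n=C(\log n)^{-1/2}$.*

- *(a) Every $\hat H_j-H$ has operator norm at most $\omega_n$, in both $L_2$ and the supremum norm.*
- *(b) $\|\tilde\ell-\ell\|_\infty\le\omega_n$.*
- *(c) For all $u\in\mathcal V$, $\|Ru\|_\infty\le C\|u\|_\infty$ and $\|(R-H^{-1})u\|_2\le\omega_n\|u\|_2$.*

*Proof.* (a) We can write $\hat H_ju$ as a sum over $m$ of operators applied to $u_m$. In the basis $\mathcal E_m$, the $m$-th operator is block diagonal, with one block of bounded size for each $m$-cell. Its entries are averages of $n_1$ independent copies of $1\{M=m\}ee'/p_m^2$.

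Each such variable is bounded by $Ck_m$ and is nonzero with probability at most $C/k_m$, so its second moment is at most $Ck_m$. Over all $j$ and $m$, the blocks contain at most $n^2$ entries. Bernstein's inequality and a union bound show that all of them are within
$$
C\Big\{\sqrt{\kappa^d\log n/n_1}+\kappa^d\log n/n_1\Big\}\le C(\log n)^{-1/2}
$$
of their means. The block structure gives both operator norm bounds. For the supremum norm, we use $|\langle u,e\rangle|\le k_m^{-1/2}\|u\|_\infty$ and $\|e\|_\infty\le C\sqrt{k_m}$.

(b) We have
$$
\tilde\ell-\ell=\sum_m\sum_{e\in\mathcal E_m}k_m^{-1/2}e\cdot(\tilde P-P_0)[h_e],
\qquad h_e=\sqrt{k_m}\,1\{M=m\}\,e/p_m.
$$
It suffices to bound $\max_e|(\tilde P-P_0)[h_e]|$. Write $W_i=E_i/\sum_{i'}E_{i'}$ with independent standard exponential variables $E_i$. The variables $E_i\{h_e(O_i)-P_0h_e\}$ are centred, and their $l$-th absolute moments are at most $l!(C\kappa^d)^{l-1}$ for $l\ge2$. Bernstein's inequality and a union bound apply as before, and $\sum_iE_i\ge N/2$ with probability tending to one.

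(c) By (a) and Lemma 6, each $\hat A_j$ has norm at most $1-c\eta$ for $\|\cdot\|_*$ and $\|\cdot\|_2$. Summing the geometric series in (2) gives the first claim, and summing it in (6) gives the second. ∎

### A.4 The expansion

**Proposition 8.** *We have $\max_m\|q^m-p_0/p_{0,m}\|_\infty\to0$ in probability. For every bounded measurable $f$, with $\phi=L^{-1}f-f$,*
$$
P_0[Qf]-Ef=(\tilde P-P_0)[S\phi]+o_P(n^{-1/2})+O_P(\rho_n^2+\kappa^{-\alpha}).
\tag{7}
$$

*Proof.* By (5) and Lemma 7, $\|\tilde u\|_\infty\le C(\|\Delta\|_\infty+\omega_n)\to0$ with probability tending to one. Hence (3) converges uniformly to $p_0/p_{0,m}\ge K^{-2}$. In particular, the fallback in Definition 3 is used with probability tending to zero. This proves the first claim.

Let $\|f\|_\infty\le1$. Direct calculation from (3) gives
$$
q^m-\frac{p_0}{p_{0,m}}
=\frac{\Delta_m}{p_m}\Big(\frac{p_0}{p_{0,m}}-\frac p{p_m}\Big)
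+\frac{\tilde u-\Delta}{p_m}-\frac{p\,(\tilde u-\Delta)_m}{p_m^2}.
$$
The first term on the right is bounded in absolute value by $C|\Delta_m|(|\Delta|+|\Delta_m|)$. Multiplying by $\pi^mp_{0,m}f$, integrating and summing over $m$, we obtain
$$
P_0[Qf]-Ef=\langle v,\tilde u-\Delta\rangle+O(\|\Delta\|_2^2),
\qquad
v=\sum_m\pi^m\frac{p_{0,m}}{p_m}\Big(f-\frac{(fp)_m}{p_m}\Big).
$$
Here $\|v\|_\infty\le C$ and $\|v-(f-Lf)\|_\infty\le C\|\Delta\|_\infty$. We decompose
$$
\langle v,\tilde u-\Delta\rangle
=\underbrace{\langle v,H^{-1}\ell-\Delta\rangle}_{(\mathrm I)}
+\underbrace{\langle v,(R-H^{-1})\ell\rangle}_{(\mathrm{II})}
+\underbrace{\langle v,R(\tilde\ell-\ell)\rangle}_{(\mathrm{III})}.
$$

*Term (I).* Since $p\in\mathcal V$, we have $\Delta-\Gamma\Delta=p_0-\Gamma p_0$. Call this function $e_0$. By (5),
$$
H^{-1}\ell-\Delta=H^{-1}\Gamma\mathcal He_0-e_0-H^{-1}\Gamma\sum_m\pi^m\frac{\Delta_m^2}{p_m^2}.
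$$
The first two terms have $L_2$-norm at most $C\kappa^{-\alpha}$. By self-adjointness, the inner product of the third with $v$ is at most $C\|H^{-1}\Gamma v\|_\infty\|\Delta\|_2^2$. Lemma 6 therefore gives $|(\mathrm I)|\le C(\kappa^{-\alpha}+\|\Delta\|_2^2)$.

*Term (II).* Put $\ell_j=\hat A_j\cdots\hat A_1\ell$, with $\ell_0=\ell$. By (6),
$$
(\mathrm{II})=\eta\sum_{j=1}^J\big\langle G_j\Gamma v,(H-\hat H_j)\ell_{j-1}\big\rangle+O(e^{-c\log^2n}).
$$
Multiply the $j$-th summand by the indicator of $\{\|\ell_{j-1}\|_2\le\|\ell\|_2\}$. On the event of Lemma 7(a), all these indicators equal one.

The modified summands are martingale differences with respect to $I_1,\dots,I_J$. The $j$-th has conditional variance at most
$$
\frac{C}{n_1}\|G_j\Gamma v\|_\infty^2\|\ell\|_2^2\le\frac{C\|\Delta\|_2^2}{n_1}.
$$
Since $\eta^2J/n_1\le C\log^5n/n$, we get
$$
(\mathrm{II})=O_P\big(\|\Delta\|_2\,n^{-1/2}\log^3n\big)+O(e^{-c\log^2n})=O_P\big(\|\Delta\|_2^2+n^{-1}\log^6n\big).
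$$

*Term (III).* Let $\hat g=R^*\Gamma v$, where $R^*$ is the adjoint of $R$. Then $(\mathrm{III})=(\tilde P-P_0)[\hat g_M/p_M]$.

Put $g=p_0\phi$ and $\mathcal H_0u=\sum_m\pi^mu_m/p_{0,m}$, so that $\mathcal H_0g=L\phi=f-Lf$. We have
$$
H\Gamma g-\Gamma v=\Gamma\big[\mathcal H(\Gamma g-g)+(\mathcal H-\mathcal H_0)g+(f-Lf-v)\big].
$$
The right side tends to zero in $L_2$, because $\Gamma g\to g$ in $L_2$ and $\|\Delta\|_\infty\to0$. Thus $H^{-1}\Gamma v\to g$, and Lemma 7(c) gives $\|\hat g-g\|_2\to0$ in probability. It follows that $\hat g_M/p_M$ converges in $L_2(P_0)$, in probability, to $g_M/p_{0,M}=S\phi$.

The function $\hat g$ is independent of $I_*$ and of the weights. For any fixed $h\in L_2(P_0)$,
$$
E\big\{(\tilde P-P_0)[h]\big\}^2=\operatorname{var}(h)\,E\sum_iW_i^2\le\frac{2\operatorname{var}(h)}{N}.
$$
Applying this conditionally to $h=\hat g_M/p_M-S\phi$ gives $(\mathrm{III})=(\tilde P-P_0)[S\phi]+o_P(n^{-1/2})$.

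Combining the three terms with $\|\Delta\|_2^2\le C(\rho_n^2+\kappa^{-\alpha})$ proves (7). ∎

## B Proofs of main results

### B.1 Proof of Theorem 1

Fix a bounded $f$, and let $X_i^{(b)}$ be the completed record of unit $i$. Write $Q_i^{(b)}$ for the operator $Q$ used to impute it, and define
$$
\xi^{(b)}=\frac1{\sqrt n}\sum_{i=1}^n\big\{f(X_i^{(b)})-Q_i^{(b)}f(O_i)\big\}.
$$
For $s=1,2$, let $\mathbb P_{n,s}$ be the empirical measure of half $s$. Let $\mathbb P_{*,s}$ and $\tilde P_s^{(b)}$ be the empirical measure and Bayesian bootstrap of its subset $I_*$.

The operator $Q$ applied to half $s$ is independent of that half, and $\|Qf-Sf\|_\infty\to0$ in probability by Proposition 8. Conditioning on $Q$ and applying Chebyshev's inequality gives
$$
(\mathbb P_{n,s}-P_0)[Qf-Sf]=o_P(n^{-1/2}).
$$
Also, $(\mathbb P_{*,s}-\mathbb P_{n,s})[S\phi]$ is centred with variance $(1/N-2/n)\operatorname{var}(S\phi)=o(1/n)$. We now apply (7), average over the halves, and use $f+\phi=L^{-1}f$ to obtain
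$$
\sqrt n(\mathbb P^{(b)}f-Ef)=\mathbb G_n[SL^{-1}f]+\upsilon^{(b)}+\xi^{(b)}+o_P(1)+O_P\big(\sqrt n(\rho_n^2+\kappa^{-\alpha})\big),
\tag{8}
$$
where
$$
\upsilon^{(b)}=\frac{\sqrt n}2\sum_{s=1}^2(\tilde P_s^{(b)}-\mathbb P_{*,s})[S\phi].
$$
Under the conditions of the theorem, the last term in (8) is $o_P(1)$.

Suppose that $Ef=0$, so that $E\phi=0$. We identify the limit of each remaining term.

First condition on everything except the imputed values. The $\xi^{(b)}$ are then independent normalized sums of bounded, independent, centred variables. By Proposition 8, their conditional variances converge in probability to $P_0[S(f^2)-(Sf)^2]=E[f(f-Lf)]$. The Lindeberg theorem gives their conditional normal limits.

Next condition on the data. The $\upsilon^{(b)}$ are independent. For $h\in L_2(P_0)$, the conditional law of $\sqrt N(\tilde P_s^{(b)}-\mathbb P_{*,s})[h]$ converges weakly in probability to $\mathcal N(0,\operatorname{var}h)$ (van der Vaart and Wellner, 1996, Theorem 3.6.13). As $N/n\to1/2$, each $\upsilon^{(b)}$ has conditional limit $\mathcal N(0,E[\phi L\phi])$.

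Finally, $\mathbb G_n[SL^{-1}f]\rightsquigarrow\mathcal N(0,\sigma^2_{\rm obs})$. Taking these conditional expectations successively in the joint characteristic function shows that all the limits are independent. Since
$$
E[\phi L\phi]=E[(L^{-1}f-f)(f-Lf)]=\sigma^2_{\rm obs}-2\sigma^2_{\rm com}+E[fLf],
$$
identity (4) holds. Therefore $(\sqrt n\,\mathbb P^{(b)}f)_{b\le B}$ has the limit in (1).

It remains to pass to a general analysis. By (8), $\mathbb P^{(b)}h-Eh=O_P(n^{-1/2})$ for every bounded measurable $h$. The functions $\psi$, $\partial_\theta\psi$ and $\psi\psi^\top$ are uniformly Lipschitz in $\theta$. Their $\mathbb P^{(b)}$-averages therefore converge in probability, uniformly on the compact set $\Theta$. Uniqueness of $\theta_0$ gives $\hat\theta^{(b)}\to\theta_0$.

With probability tending to one, $\hat\theta^{(b)}$ is interior and the empirical Jacobian there is nonsingular. The first-order condition for minimizing $|\mathbb P^{(b)}\psi|^2$ then forces $\mathbb P^{(b)}\psi(\cdot,\hat\theta^{(b)})=0$. Taylor expansion yields
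$$
\hat\chi^{(b)}-\chi=\mathbb P^{(b)}f+o_P(n^{-1/2}),
$$
where $f$ is the influence function in Definition 1. The same uniform convergence gives $nU^{(b)}\to E[f^2]$. ∎

### B.2 Proof of Proposition 2

The mechanism cancels from Bayes' formula. The initial posterior is thus the ordinary posterior for the observed-data densities $\pi^mp_m$, with the mechanism fixed at its true value.

On $\mathcal P(\alpha,K)$, the squared Hellinger distance between two such laws satisfies
$$
\frac{\delta}{4K}\|p-p'\|_2^2\le\sum_m\int\pi^m\big(\sqrt{p_m}-\sqrt{p'_m}\big)^2d\lambda\le K\|p-p'\|_\infty^2.
$$
Because the densities are at least $1/K$, the Kullback–Leibler divergence from $P_0$ and the second moment of the log-likelihood ratio are at most $C\|p-p_0\|_\infty^2$. The logarithm of the $\epsilon$-covering number of $\mathcal P(\alpha,K)$ in the supremum norm is at most $C\epsilon^{-d/\alpha}$ (van der Vaart and Wellner, 1996, Theorem 2.7.1).

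Let $n_0=|I_0|$. Theorem 2.1 of Ghosal et al. (2000) gives Hellinger contraction at a multiple of $\epsilon$, where $\epsilon\to0$ and $n_0\epsilon^2\to\infty$, under two conditions. The Hellinger $\epsilon$-entropy must be at most $n_0\epsilon^2$. The set where the two log-likelihood moments above are at most $\epsilon^2$ must have prior mass at least $e^{-Cn_0\epsilon^2}$. Both hold when $\epsilon$ is a large multiple of $n_0^{-\alpha/(2\alpha+d)}$.

This proves Assumption 2(a). Part (b) follows because $\mathcal P(\alpha,K)$ is compact in the supremum norm, so that $L_2$-convergence on it implies uniform convergence.

For the last claim, give weight $2^{-j}$ to the uniform distribution on a minimal $2^{-j}$-net of $\mathcal P(\alpha,K)$, for each $j\ge1$. The covering bound gives the required prior mass at every $p_0$. ∎

### B.3 Proof of Corollary 3

Lemma 7(b) holds with $E_i=1$, and the variance bound for term (III) holds with $\sum_iW_i^2=1/N$. Hence Proposition 8 holds with $\mathbb P_{*,s}$ in place of the Bayesian bootstrap. The derivation of (8) then applies with $\upsilon^{(b)}=\xi^{(b)}=0$. ∎

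### B.4 Proof of Theorem 4

*Construction.* Let $\Lambda$ be a smooth function with compact support in $(0,1)^d$, with $0\le\Lambda\le1$ and $\bar\Lambda=\int\Lambda>0$. For $\nu\ge1$, the cube $[2^{-\nu},2^{1-\nu})^d$ has volume $v_\nu=2^{-\nu d}$. Divide it into cubes $\mathcal C_{\nu j}$ of side $h_\nu=2^{-\nu^2}$, with lower corners $z_{\nu j}$.

Let $\omega_{\nu j}$ and $\epsilon_\nu$ be independent uniform signs. Take $Z$ uniform and set
$$
\mu_0(z)=\frac12+a\sum_{\nu,j}\omega_{\nu j}h_\nu^\alpha\Lambda\Big(\frac{z-z_{\nu j}}{h_\nu}\Big),
\qquad
f(z,y)=\Big(y-\frac12\Big)\sum_{\nu,j}\epsilon_\nu\omega_{\nu j}1\{z\in\mathcal C_{\nu j}\}.
$$
Then $|f|\le1/2$. The bumps have disjoint supports and uniformly bounded $\alpha$-Hölder norms. Hence, for a small constant $a\le1/4$, we have $p_0\in\mathcal P(\alpha,K)$ for every choice of signs. Until the last step, probabilities include the randomness of the signs.

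Let $\bar Y_i$ be the average of the $B$ completed values for unit $i$. The error of the pooled estimate is $\sum_\nu\epsilon_\nu e_\nu$, where
$$
e_\nu=\frac1n\sum_j\omega_{\nu j}\sum_{i:Z_i\in\mathcal C_{\nu j}}\Big(\bar Y_i-\frac12\Big)-a\bar\Lambda h_\nu^\alpha v_\nu.
$$
The signs $\epsilon_\nu$ are independent of the sequence $(e_\nu)$. By symmetry, the absolute error is at least $|e_\nu|$ with conditional probability at least $1/2$.

Choose $\beta'$ with $(1-2\gamma)\alpha/d<\beta'<\beta$. The upper bound on $\gamma$ implies $\beta'>\gamma$. Let $\nu\to\infty$ along the sample sizes $n=2\lceil h_\nu^{-\alpha/\beta'}\rceil$, and suppress the index $\nu$. Then $h^\alpha\asymp n^{-\beta'}$ and $v=n^{-o(1)}$.

*The observed units.* By Chebyshev's inequality, the units with $Y_i$ observed contribute $\frac12a\bar\Lambda h^\alpha v+O_P(n^{-1/2})$ to the first term of $e$.

*The imputed units.* Let $\mathcal M_j$ be the set of units in $\mathcal C_j$ with $Y_i$ missing. Let $n_j=|\mathcal M_j|$, and let $n_j'$ be the number of units in $\mathcal C_j$ with $Y_i$ observed. Put $\bar\mu_i=B^{-1}\sum_b\hat\mu_i^{(b)}$. The imputed units contribute $F+O_P(n^{-1/2})$, where
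$$
F=\frac1n\sum_j\omega_j\sum_{i\in\mathcal M_j}\Big(\bar\mu_i-\frac12\Big).
$$
Define
$$
s^2=\frac1n\sum_j\sum_{i\in\mathcal M_j}\Big(\bar\mu_i-\frac12\Big)^2.
$$
The accuracy condition holds for each choice of signs, and hence under their mixture by dominated convergence. Since $|\mu_0-1/2|\le h^\alpha$ on these cubes, we get $s=O_P(n^{-\gamma})$.

Let $\mathcal G$ be generated by the observed data and the $\hat\mu_i^{(b)}$. The likelihood factorizes over the cubes, so the $\omega_j$ are conditionally independent given $\mathcal G$. Their conditional means are $\bar\omega_j=\tanh(\lambda_j/2)$, where
$$
\lambda_j=\sum_{i:\,Z_i\in\mathcal C_j,\ Y_i\text{ observed}}(2Y_i-1)\log\frac{1+2t_i}{1-2t_i},
\qquad t_i=ah^\alpha\Lambda\Big(\frac{Z_i-z_j}{h}\Big).
$$
Given the signs, covariates and patterns, the summands are independent, with means and variances of order $h^{2\alpha}$. The conditional second moment of $\lambda_j$ is therefore at most $C\{n_j'h^{2\alpha}+(n_j'h^{2\alpha})^2\}$. Because $\bar\omega_j^2\le\min(1,\lambda_j^2)$, the conditional mean of $\bar\omega_j^2$ is at most $Cn_j'h^{2\alpha}$.

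There are at most $h^{-d}$ cubes, and $E[n_jn_j']\le n^2h^{2d}$. Thus
$$
E\Big[\frac1n\sum_jn_j\bar\omega_j^2\Big]\le Ch^{2\alpha}\,nh^d.
$$
A Chernoff bound and a union bound also give $\max_jn_j=O_P(nh^d+\log n)$. By the Cauchy–Schwarz inequality,
$$
|E[F\mid\mathcal G]|\le s\Big(\frac1n\sum_jn_j\bar\omega_j^2\Big)^{1/2}=O_P\big(h^\alpha s\sqrt{nh^d}\big),
\qquad
\operatorname{var}(F\mid\mathcal G)\le\frac{s^2\max_jn_j}{n}.
$$
Now $s^2nh^d=O_P(n^{1-2\gamma-\beta'd/\alpha})$, and this exponent is negative by the choice of $\beta'$. Since $v=n^{-o(1)}$ and $s\le1/2$, it follows that
$$
F=o_P(h^\alpha v)+O_P\big(\sqrt{\log n/n}\big).
$$

*Conclusion.* We have $h^\alpha v\gg n^{-\beta}\gg\sqrt{\log n/n}$. Therefore
$$
e=-\big\{\tfrac12+o_P(1)\big\}a\bar\Lambda h^\alpha v,
$$
and $|e|>n^{-\beta}$ with probability tending to one. Averaged over the signs, the probability in the theorem thus has limit inferior at least $1/2$ along our subsequence. By the reverse Fatou lemma, its limit superior is at least $1/2$ for some fixed choice of signs. ∎

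### B.5 Proof of Theorem 5

Expansion (8) was derived using only Assumptions 1 and 2, and its first three terms are $O_P(1)$. Since $\alpha\le d/2$, we have $2\alpha/(2\alpha+d)\ge\alpha/d$. Proposition 2 therefore gives $\rho_n^2\le C(\log n/n)^{\alpha/d}$. Moreover,
$$
\kappa^{-\alpha}\le C(\log^6n/n)^{\alpha/d}\le Cn^{-\alpha/d}\log^3n.
$$
Substituting these bounds into (8) and averaging over $b$ completes the proof. ∎
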